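\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}\newcommand{\bL}{\mathbb L}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\sign}{\operatorname{sign}}\newcommand{\GT}{G/\mathrm{Top}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Countable products of closed manifolds]{Countable products of closed manifolds;\\ The signature and Novikov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the topological invariance of rational Pontryagin classes survives multiplication by a countable product of closed simply connected manifolds. It does so exactly when all but finitely many factors have nonzero signature. In the remaining case every homotopy equivalence of closed simply connected manifolds becomes homotopic to a homeomorphism. The first statement is obtained from a normalized signature functional on \v Cech cohomology, and the second from controlled surgery. As an application, the countable powers of the homotopy $\CP^n$'s are all homeomorphic when $n$ is odd, while they fall into infinitely many topological types when $n\ge4$ is even.
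\end{abstract}
\maketitle
\tableofcontents

\section{INTRODUCTION AND MAIN RESULTS}

\subsection{Introduction}
This article examines how much of the tangent bundle of a closed manifold is still visible in the topology of an infinite Cartesian product of closed manifolds.

In finite dimensions there are two classical answers. Atiyah \cite{At} showed that the homotopy type of a closed smooth manifold $M$ determines the image of its tangent bundle in the finite group $J(M)$. This leaves room for homotopy equivalences that change the rational Pontryagin classes. Novikov \cite{No} proved that a homeomorphism cannot change them.

In infinite dimensions the known results point the other way. West \cite{We} proved that simple homotopy equivalent compact polyhedra become homeomorphic after multiplication by the Hilbert cube $[0,1]^\infty$, and Chapman \cite{Ch} proved the converse. Thus the Pontryagin classes are lost. However, this theory does not apply to an infinite product of \emph{closed} manifolds, which is not even locally contractible. Finite products of closed manifolds can absorb some invariants, as in the theorem of Kwasik and Schultz on squares of lens spaces \cite{KwS}. By Novikov's theorem they never absorb a Pontryagin class.

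This leaves two questions open. Let $P$ be a countable product of closed simply connected manifolds, and let $f\colon M\to N$ be a homotopy equivalence of closed manifolds. If $f\times1_P$ is homotopic to a homeomorphism, must $f$ preserve the rational Pontryagin classes? And are the countable powers $M^\infty$ and $N^\infty$ necessarily homeomorphic? We know of no earlier treatment of these questions. We answer the first completely, and show that the answer to the second depends on the signature.

\smallskip
We have three aims.

1) We construct homeomorphisms between products having infinitely many factors of signature zero, starting from homotopy equivalences of the factors.

2) For all other products we define a linear functional on \v Cech cohomology which carries the Hirzebruch classes, and we prove its topological invariance.

3) We combine the two results into a necessary and sufficient condition, and apply them to homotopy projective spaces.
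\smallskip

These results are stated in subsections \ref{s:flex}, \ref{s:func} and \ref{s:dich}, and proved in sections \ref{S:flex}, \ref{S:func} and \ref{S:dich}, which bear the same titles. Subsection \ref{s:com} discusses the origin of the methods and their limits. The appendix states the facts about controlled surgery and twisted signatures that we use.

Unless otherwise specified, a \emph{manifold} is a closed, connected, oriented topological manifold. Factors of products have positive dimension, and homotopy equivalences are taken to have degree one. The signature of a manifold whose dimension is not divisible by $4$ is zero. For $X=\prod_{i\ge0}M_i$ and $Y=\prod_{i\ge0}N_i$ we put
\[X_a=M_0\times\dots\times M_a,\qquad Y_a=N_0\times\dots\times N_a,\]
and write $\pi_a$ for the projection onto either of them.

\subsection{Factors of signature zero}\label{s:flex}

\begin{theorem}\label{th:flex}
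Let $f_i\colon M_i\to N_i$, $i\ge0$, be homotopy equivalences of manifolds, with $N_i$ simply connected for $i\ge1$. Suppose that either $N_0$ is simply connected or $\chi(N_j)=0$ for some $j\ge1$. If infinitely many $N_i$ have signature zero, then $\prod f_i\colon X\to Y$ is homotopic to a homeomorphism.
\end{theorem}

Taking all $f_i$ equal we get:

\begin{corollary}\label{co:pow}
Homotopy equivalent simply connected manifolds of signature zero have homeomorphic countable powers.
\end{corollary}

The next corollary is a counterpart of the theorems of West and Chapman with spheres in place of intervals. It makes no assumption on fundamental groups.

\begin{corollary}\label{co:sph}
Let $M,N$ be manifolds, and let $k$ be odd with $\dim M,\dim N\le k-2$. Then $M\times(S^k)^\infty$ and $N\times(S^k)^\infty$ are homeomorphic if and only if $M$ and $N$ are homotopy equivalent.
\end{corollary}

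\begin{example}\label{ex}
For $k\ge0$ let $T_k$ be the $S^5$-bundle over $S^4$ with clutching class $24k\in\pi_3SO(6)=\Z$. Since $J(S^4)=\Z/24$, it is fibre homotopy trivial. Its first Pontryagin class is $\pm48k$ times a generator of $H^4(T_k;\Z)=\Z$. Hence, for each finite $r$, the powers $T_k^r$ are pairwise non-homeomorphic. Nevertheless every $T_k^\infty$ is homeomorphic to $(S^4\times S^5)^\infty$.
\end{example}

\subsection{The signature functional}\label{s:func}
In this subsection the fundamental groups are arbitrary. Call $X=\prod_{i\ge0}M_i$ \emph{admissible} if $\sign M_i\ne0$ for all $i\ge1$. A product with only finitely many factors of signature zero becomes admissible when those factors are collected into $M_0$.

The \v Cech cohomology $H^*(X;\R)$ is the union of the subalgebras $H^*(X_a;\R)$. For admissible $X$ we define the \emph{signature functional} by
\begin{equation}\label{eq:lambda}
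\lambda_X(u)=\frac{\langle u\,L(X_a),[X_a]\rangle}{\sign M_1\cdots\sign M_a},\qquad u\in H^*(X_a;\R),
\end{equation}
where $L$ is the total Hirzebruch class. By the signature theorem the right-hand side does not depend on $a$. The functional is nonzero on the top class of $M_0$. It vanishes in degrees not congruent to $\dim M_0$ modulo $4$.

\begin{theorem}\label{th:inv}
If $h\colon X\to Y$ is any homeomorphism of admissible products, then $\lambda_X\circ h^*=\kappa\,\lambda_Y$ for a constant $\kappa\ne0$.
\end{theorem}

No compatibility between $h$ and the two product decompositions is required.

\begin{corollary}\label{co:nov}
Let $f_i\colon M_i\to N_i$ be homotopy equivalences of manifolds, only finitely many of which have signature zero. If $\prod f_i$ is homotopic to a homeomorphism, then every $f_i$ preserves the rational Pontryagin classes.
\end{corollary}

\subsection{Novikov's theorem for countable products}\label{s:dich}
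Let $P$ be a countably infinite product of manifolds. We say that \emph{Novikov's theorem holds for $P$} if a homotopy equivalence $f$ of manifolds preserves the rational Pontryagin classes whenever $f\times1_P$ is homotopic to a homeomorphism.

\begin{theorem}\label{th:dich}
Novikov's theorem holds for a countably infinite product of simply connected manifolds if and only if only finitely many of its factors have signature zero.
\end{theorem}

For projective spaces we can compare the powers themselves, with no prescribed map between them.

\begin{theorem}\label{th:cp}
Let $M$ and $N$ be manifolds homotopy equivalent to $\CP^n$.
\begin{itemize}
\item[i)] If $n$ is odd, then $M^\infty$ is homeomorphic to $(\CP^n)^\infty$.
\item[ii)] If $n$ is even and $M^\infty$ is homeomorphic to $N^\infty$, then $M$ and $N$ have the same rational Pontryagin classes. For even $n\ge4$ the spaces $M^\infty$ represent infinitely many homeomorphism types.
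\end{itemize}
\end{theorem}

Finally, the conclusion of Corollary \ref{co:nov} cannot be strengthened in general.

\begin{theorem}\label{th:sharp}
Let $f_i\colon M_i\to N_i$ be homotopy equivalences of simply connected manifolds of nonzero signature. Suppose that every prime divides infinitely many of the numbers $\sign N_i$. Then $\prod f_i$ is homotopic to a homeomorphism if and only if every $f_i$ preserves the rational Pontryagin classes.
\end{theorem}

\subsection{Comments}\label{s:com}

a) The idea of passing to a limit of ever better controlled homotopy equivalences, each controlled over the preceding stage, comes from the construction of homology manifolds by Bryant, Ferry, Mio and Weinberger \cite{BFMW}. Here each new factor of signature zero removes the obstruction to the next improvement of control. Convergence is obtained from an almost commutative diagram of inverse sequences, a device of Mioduszewski \cite{Mi}.

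b) The proof of Theorem \ref{th:inv} follows Gromov's proof of Novikov's theorem by flat bundles over products of surfaces \cite{Gr}. The additional difficulty is that an infinite product has no fundamental class, and that a homeomorphism need not respect any finite stage. We overcome it with an algebraic form of the multiplicativity theorem of Chern, Hirzebruch and Serre \cite{CHS}.

c) We do not obtain a full classification when the signatures are nonzero. Outside the situation of Theorem \ref{th:sharp}, we do not decide which normal invariants of finite order survive in the product. Infinite products of circles are covered by neither Theorem \ref{th:flex} nor Theorem \ref{th:inv}.

\section{FACTORS OF SIGNATURE ZERO}\label{S:flex}

\subsection{Controlled equivalences}
Let $p\colon N\to B$ be a map to a metric space. A \emph{$\delta$-homotopy} in $N$ is one whose tracks have images of diameter less than $\delta$ in $B$. A map $u\colon W\to N$ is a \emph{$\delta$-equivalence over $B$} if there is a map $\bar u\colon N\to W$ such that $u\bar u$ and $\bar uu$ are $\delta$-homotopic to the identities, sizes being measured by $p$ and $pu$ respectively.

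If $u$ is a $\delta$-equivalence for $p$, and $v\colon W'\to W$ is a $\delta$-equivalence for $pu$, then $uv$ is a $4\delta$-equivalence for $p$. Indeed, the evident homotopies for the inverse $\bar v\bar u$ have sizes less than $2\delta$ and $4\delta$.

A homotopy equivalence of manifolds $u\colon M\to B$ has a normal invariant in $[B,\GT]$. By Poincar\'e duality it defines a class $x(u)\in H_{\dim B}(B;\bL)$, where $\bL$ is the quadratic $L$-spectrum of $\Z$. The groups $H_*(B;\bL)$ form a module over the symmetric $L$-ring $L^*(\Z)$, and a manifold $E$ has a symmetric signature $\sigma^*(E)\in L^{\dim E}(\Z)$. The following lemma is deduced from the controlled surgery sequence in Appendix A.

\begin{lemma}\label{le:surg}
Let $B$ be a manifold or a point, and let $E$ be a simply connected manifold of dimension at least $5$. Measure sizes by the projection $B\times E\to B$.
\begin{itemize}
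\item[i)] Let $u\colon M\to B$ be a homotopy equivalence of manifolds with $x(u)\sigma^*(E)=0$. For every $\delta>0$ there are a manifold $W$ and a $\delta$-equivalence $W\to B\times E$ having the same normal invariant as $u\times1_E$.
\item[ii)] For every $\varepsilon>0$ there is a $\delta>0$ such that every $\delta$-equivalence of manifolds $W\to B\times E$ with trivial normal invariant is $\varepsilon$-homotopic to a homeomorphism.
\end{itemize}
\end{lemma}

\subsection{Passing to the limit}
Let $Z_a$, $a\ge0$, be compact metric spaces. Suppose given maps
\[\pi\colon Z_{a+1}\to Z_{a-1},\qquad \alpha_a\colon Z_a\to Z_{a-1}\qquad(a\ge1).\]
A \emph{word} is any composite of these maps, possibly an identity. For $b\equiv a\bmod 2$ let $\pi_{b,a}\colon Z_b\to Z_a$ be the composite of the maps $\pi$. Let $Z^{\rm odd}$ and $Z^{\rm ev}$ be the inverse limits under $\pi$ of the odd and of the even terms, with projections $\pi_a$.

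\begin{lemma}\label{le:lim}
Assume that for every $a\ge1$ and every word $\theta$ with domain $Z_{a-1}$,
\begin{equation}\label{eq:close}
d(\theta\alpha_a\alpha_{a+1},\theta\pi)\le2^{-a}.
\end{equation}
Then there is a homeomorphism $h\colon Z^{\rm odd}\to Z^{\rm ev}$ such that, for each even $a$, the map $\pi_ah$ is the uniform limit of $\pi_{b-1,a}\alpha_b\pi_b$ as $b\to\infty$ through odd values.
\end{lemma}

\begin{proof}
Let $\omega,\omega'\colon Z_c\to Z_m$ be words, and let $\theta$ be a word with domain $Z_m$. Replace, one at a time, each map $\pi\colon Z_{a+1}\to Z_{a-1}$ occurring in $\omega$ by $\alpha_a\alpha_{a+1}$. By \eqref{eq:close} this changes $\theta\omega$ by at most $\sum_{a>m}2^{-a}$. The result is the same for $\omega$ and $\omega'$, so
\begin{equation}\label{eq:words}
d(\theta\omega,\theta\omega')\le2^{1-m}.
\end{equation}
Taking $\theta=\pi_{b-1,a}$ we see that the sequence in the statement is uniformly Cauchy. Its limits for the various $a$ are compatible with $\pi$, and so they define a continuous map $h$. Exchanging the parities we obtain $h'\colon Z^{\rm ev}\to Z^{\rm odd}$.

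Let $a<b<c$, with $a,c$ odd and $b$ even. By \eqref{eq:words},
\[d(\pi_{b-1,a}\alpha_b\pi_{c-1,b}\alpha_c\pi_c,\ \pi_a)\le2^{2-b}.\]
Letting first $c$ and then $b$ tend to infinity we find $\pi_ah'h=\pi_a$. Thus $h'h=1$, and in the same way $hh'=1$.
\end{proof}

\subsection{The main construction}
Given homotopy equivalences $f_i\colon M_i\to N_i$, let $\varphi_a=f_0\times\dots\times f_a$ and let $\psi_a$ be a homotopy inverse of $\varphi_a$. Fix metrics on all $X_a$ and $Y_a$.

\begin{proposition}\label{pr:main}
Suppose that $N_a$ is simply connected and of dimension at least $5$ for $a\ge1$, and that:
\begin{itemize}
\item[$A_1)$] for every $\delta>0$ the map $\varphi_1$ is homotopic to a $\delta$-equivalence over $Y_0$;
\item[$A_2)$] for every $a\ge1$ the element $\sigma^*(N_{a+1})$ annihilates $x(\varphi_a)$ and $x(\psi_a)$.
\end{itemize}
Then $\prod f_i$ is homotopic to a homeomorphism.
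\end{proposition}

\begin{proof}
We alternate between the two products. For odd $a$ put
\[Z_a=X_a,\quad Z'_a=Y_a,\quad E_a=M_a,\quad E'_a=N_a,\quad u_a=\varphi_a,\quad g_a=f_a.\]
For even $a$ exchange $X$ with $Y$ and $M$ with $N$, put $u_a=\psi_a$, and let $g_a$ be a homotopy inverse of $f_a$. In both cases $u_a\colon Z_a\to Z'_a$, and
\[Z_{a+1}=Z'_a\times E_{a+1},\qquad Z'_{a+1}=Z_a\times E'_{a+1},\qquad u_{a+1}\simeq\bar u_a\times g_{a+1},\]
where a bar denotes a homotopy inverse. Let
\[\pi\colon Z_{a+1}=Z_{a-1}\times E'_a\times E_{a+1}\to Z_{a-1}\]
be the projection. Then $Z^{\rm odd}=X$ and $Z^{\rm ev}=Y$.

We will construct maps $w_a\colon Z_a\to Z'_a$, $a\ge1$, and take for $\alpha_a$ the composite of $w_a$ with the projection onto $Z_{a-1}$.

Once $w_1,\dots,w_{a-1}$ are known, so are the finitely many words with domain $Z_{a-1}$. Choose $\varepsilon_a>0$ so that each of them sends $\varepsilon_a$-close points to $2^{-a}$-close points. Let $\delta_a$ be the number assigned to $\varepsilon_a$ by Lemma \ref{le:surg} ii) for the projection $\pi\colon Z_{a+1}\to Z_{a-1}$. Observe that $\varepsilon_a$ and $\delta_a$ are fixed before $w_a$ is chosen. We require that
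\begin{gather}
w_a\simeq u_a,\ \text{ and $w_a$ is a $\delta_a/4$-equivalence over }Z_{a-1};\label{eq:r1}\\
d(\alpha_a\alpha_{a+1},\pi)\le\varepsilon_a.\label{eq:r2}
\end{gather}

The map $w_1$ is supplied by $A_1$. Suppose that $w_a$ has been chosen, so that $\delta_{a+1}$ is defined, and write $E=E_{a+1}$. Take $\delta'\le\delta_{a+1}/4$ so small that $\alpha_a$ sends sets of diameter less than $\delta'$ to sets of diameter less than $\delta_a/4$. By $A_2$ and Lemma \ref{le:surg} i) there is a $\delta'$-equivalence over $Z_a$
\[v\colon W\to Z_a\times E\]
with the same normal invariant as $\bar w_a\times1_E$.

Consider $(w_a\times1_E)v\colon W\to Z_{a+1}$. Over $Z_{a-1}$ it is a composite of two $\delta_a/4$-equivalences, hence a $\delta_a$-equivalence. By the composition formula for normal invariants, it has the normal invariant of $w_a\bar w_a\times1_E$, which is trivial. It is therefore $\varepsilon_a$-homotopic over $Z_{a-1}$ to a homeomorphism $k\colon W\to Z_{a+1}$. Define
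\[w_{a+1}=(1\times g_{a+1})\,v\,k^{-1}\colon Z_{a+1}\to Z_a\times E'_{a+1}.\]
Since $(w_a\times1_E)vk^{-1}\simeq1$, we have $w_{a+1}\simeq\bar w_a\times g_{a+1}\simeq u_{a+1}$. Composing with $k^{-1}$ and $1\times g_{a+1}$ does not affect the control over $Z_a$, so \eqref{eq:r1} holds for $a+1$. Finally,
\[\alpha_a\alpha_{a+1}=\pi\,(w_a\times1_E)\,v\,k^{-1},\]
which is $\varepsilon_a$-close to $\pi$. This completes the induction.

By \eqref{eq:r2}, Lemma \ref{le:lim} gives a homeomorphism $h\colon X\to Y$. For even $a$, the map $\pi_ah$ is a uniform limit of maps which, by \eqref{eq:r1}, are homotopic to $\varphi_a\pi_a$. As $Y_a$ is a compact ANR, $\pi_ah\simeq\varphi_a\pi_a$. Hence each coordinate of $h$ is homotopic to the corresponding coordinate of $\prod f_i$. These homotopies together form a homotopy in $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{th:flex} and its corollaries}
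The group $L^k(\Z)$ is $\Z,\Z/2,0,0$ for $k\equiv0,1,2,3\bmod4$, and it is detected by the signature in the first case \cite{Ra1}. Thus, if $\sign E=0$, then $\sigma^*(E)$ either vanishes or has degree $1$ modulo $4$. Since $\sigma^*$ is multiplicative, it vanishes on any finite product containing two factors of signature zero.

We are free to permute the factors with $i\ge1$ and to collect them in finite blocks. We may therefore assume that $\dim N_a\ge5$ and $\sigma^*(N_a)=0$ for all $a\ge1$, which gives $A_2$. We may also assume that
\[M_1=E\times E'\times E'',\qquad \dim E\ge5,\qquad\sigma^*(E)=\sigma^*(E')=0,\]
and that $\chi(E'')=0$ if $N_0$ is not simply connected.

It remains to verify $A_1$. By Lemma \ref{le:surg} i) there is a $\delta$-equivalence $v\colon W\to N_0\times E$ over $N_0$ which is normally bordant to $f_0\times1_E$. Let $\theta\in L^h_*(\Z[\pi_1N_0])$ be the ordinary surgery obstruction of such a bordism. By the product formula \cite[II, \S8]{Ra1}, its product with $E'$ has obstruction $\theta\,\sigma^*(E')=0$. That product can thus be replaced by an $h$-cobordism mapping to $N_0\times E\times E'$.

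Multiplication by $E''$ multiplies the torsion by $\chi(E'')$ \cite{KwSz}. Under either hypothesis on $N_0$ we obtain an $s$-cobordism. The topological $s$-cobordism theorem \cite{KS} gives a homeomorphism $k\colon X_1\to W\times E'\times E''$ with $(v\times1)k\simeq f_0\times1_{M_1}$. Then $(1\times f_1)(v\times1)k$ is a $\delta$-equivalence over $N_0$ homotopic to $\varphi_1$. Proposition \ref{pr:main} now proves the theorem.\qed

\smallskip
Corollary \ref{co:pow} is a special case of the theorem, and so is the ``if'' part of Corollary \ref{co:sph}. For the converse, note that $(S^k)^\infty$ is $(k-1)$-connected. A homeomorphism of the two products thus induces a map $M\to N$ which is an isomorphism on $\pi_j$ for $j\le k-1$. Its lift to the universal covers is an isomorphism on $H_j$ for $j\le k-2$, and the higher homology groups vanish. By Whitehead's theorem it is a homotopy equivalence.\qed

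\section{THE SIGNATURE FUNCTIONAL}\label{S:func}

\subsection{Multiplicativity of the signature}
All forms in this section are homogeneous, and are symmetric or antisymmetric in the graded sense. They may be degenerate. By the signature of a real form of this kind we mean the signature of its middle-degree part if that part is symmetric, and zero otherwise. The signature is unchanged by pulling back along a surjective graded linear map.

A \emph{Poincar\'e algebra} is a finite-dimensional, connected, graded-commutative real algebra $B$, with a functional $\int_B$ on its top degree such that $\int_Bxy$ is nondegenerate. Let $\cN$ be a finite-dimensional graded right $B$-module. A $B$-valued form $\beta$ on $\cN$ is required to satisfy
\[\beta(xb,yb')=(-1)^{|b||y|}\beta(x,y)bb'.\]
If $B\subset A$, the same formula extends $\beta$ to an $A$-valued form $\beta_A$ on $\cN\otimes_BA$.

\begin{lemma}\label{le:mult}
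Let $B\subset A$ be Poincar\'e algebras, with $A$ free as a graded $B$-module. There is an integer $s(A/B)$ such that, for all $(\cN,\beta)$,
\[\sign\int_A\beta_A=s(A/B)\,\sign\int_B\beta.\]
\end{lemma}

\begin{proof}
Let $d$ be the difference of the top degrees, and let $(e_i)$ be a homogeneous basis of $A$ over $B$. Define $G_{ij}\in B$, of degree $|e_i|+|e_j|-d$, by
\[\int_BbG_{ij}=\int_Abe_ie_j\qquad(b\in B).\]
For $0\le t\le1$ let $G^t$ be obtained from $G$ by multiplying the entries of positive degree by $t$. The real matrix $G^0$ is invertible. Indeed, if $G^0c=0$ and $b$ is the top class of $B$, then $b\sum c_je_j$ pairs trivially with $A$, whence $c=0$.

On $\cN\otimes_BA=\bigoplus\cN e_i$ consider the real forms
\[q_t(xe_i,ye_j)=(-1)^{|e_i||y|}\int_B\beta(x,y)G^t_{ij}.\]
Then $q_1=\int_A\beta_A$. The radical $R$ of $\int_B\beta$ is a $B$-submodule of $\cN$. On tuples of elements of $\cN/R$ the linear map
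\[(y_j)_j\mapsto\Big(\sum_j(-1)^{|e_i||y_j|}y_jG^t_{ij}\Big)_i\]
is invertible, being the sum of an invertible degree-preserving map and a map raising the degree. Thus the radical of $q_t$ is $\bigoplus Re_i$ for every $t$, and $\sign q_1=\sign q_0$.

The form $q_0$ is the graded tensor product of $\int_B\beta$ and $G^0$. If $4$ does not divide $d$, then $G^0$ has a graded Lagrangian subspace, so that $\sign q_0=0$, and we put $s(A/B)=0$. If $4$ divides $d$, then $G^0$ is the sum of a hyperbolic form and a symmetric form in the even degree $d/2$, and we put $s(A/B)=\sign G^0$.
\end{proof}

\subsection{The form of a cobordism}\label{s:cob}
Fix an odd integer $k=2m+1$. Appendix B provides a $2m$-manifold $F$ (a point if $m=0$), an open embedding $F\times\R\subset\R^k\subset S^k$, a local system $\cE$ on $F$ with a flat nondegenerate form, and a constant $\gamma\ne0$, such that
\begin{equation}\label{eq:tw}
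\sign(Q;\cE)=\gamma\,\langle\omega L(Q),[Q]\rangle
\end{equation}
for every closed oriented manifold $Q$, not necessarily connected, mapped to $F$. Here $\omega$ is the top class of $F$, and pullbacks are omitted from the notation. Let $\iota\in H^k(S^k)$ be the generator obtained by extending $t\omega\in H^k_c(F\times\R)$ by zero, where $t$ generates $H^1_c(\R)$.

Let $V$ be a manifold, and let $g\colon V\to S^k$ be transverse to $F\times\{\pm\rho\}$. Then $K=g^{-1}(F\times[-\rho,\rho])$ is a compact manifold with boundary $Q_-\sqcup Q_+$. Its class $t\in H^1(K,\partial K)$ is the coboundary of the function equal to $1$ on $Q_+$ and $0$ on $Q_-$. Define an $H^*(V;\R)$-valued form on $H^*(K;\cE)$ by
\begin{equation}\label{eq:beta}
\beta_K(x,y)=j(t\,xy),
\end{equation}
where $xy$ is the cup product followed by the form of $\cE$, and $j\colon H^*(K,\partial K)\to H^*(V)$ is extension by zero.

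\begin{lemma}\label{le:cob}
$\displaystyle\sign\int_V\beta_K=\gamma\,\langle g^*\iota\,L(V),[V]\rangle$.
\end{lemma}

\begin{proof}
Orient $Q_+$ so that $\langle j(tz),[V]\rangle=\langle z,[Q_+]\rangle$ for $z\in H^*(K)$. Then $\int_V\beta_K$ is pulled back from the intersection form of $Q_+$ restricted to the image $I$ of $H^*(K;\cE)$ in $H^*(Q_+;\cE)$.

By Lefschetz duality the image of $H^*(K;\cE)$ in $H^*(\partial K;\cE)$ is its own annihilator. If $z\in I^\perp$, then $(0,z)$ annihilates this image and so belongs to it. Hence $I^\perp\subset I$, and the signature on $I$ equals $\sign(Q_+;\cE)$. The lemma follows from \eqref{eq:tw}, since $L(Q_+)$ is the restriction of $L(V)$ and $j(t\omega)=g^*\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{th:inv}}
Replacing $h$ by $1_{S^1}\times h$ if necessary, we may assume that $\dim M_0$ is odd. This loses nothing, because $\lambda_{S^1\times X}(e\times u)=\lambda_X(u)$ for the generator $e$ of $H^1(S^1)$.

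Fix $b$, and put
\[A=H^*(X;\R),\qquad A_a=H^*(X_a;\R),\qquad B=h^*H^*(Y_b;\R).\]
By the K\"unneth formula in $X$ and in $Y$, the algebra $A$ is free over every $A_a$ and over $B$. For large $a$ we have $B\subset A_a$. Then $A_a$ is a direct summand of $A$ as a $B$-module. It is therefore projective, and hence free, over the connected graded algebra $B$. Thus $s(A_a/B)$ is defined. We claim that for every $u\in H^*(Y_b;\R)$ of odd degree $k$, and for all sufficiently large $a$,
\begin{equation}\label{eq:key}
\langle h^*u\,L(X_a),[X_a]\rangle=s(A_a/B)\,\langle u\,L(Y_b),[Y_b]\rangle.
\end{equation}

Since $k$ is odd, the classes $g^*\iota$ with $g\colon Y_b\to S^k$ span $H^k(Y_b;\R)$ \cite{Se}. So let $u=g^*\iota$. By topological transversality \cite{KS,FQ} we may assume that $g^{-1}(\R^k)=D\times\R^k$, where $D$ is a closed manifold, possibly empty or disconnected, and that $g$ is the projection on this set.

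Let $G=g\pi_bh\colon X\to S^k$. For $J\subset\R$ put $C_J=G^{-1}(F\times J)$. The homeomorphism $h$ identifies $C_J$ with $D\times F\times J\times\prod_{i>b}N_i$. Let $C=C_{[-1,1]}$, and pull $\cE$ back by $G$. Formula \eqref{eq:beta}, with $t\in H^1(C,C_{\{\pm1\}})$, defines an $A$-valued form $\beta_C$ on the \v Cech cohomology $H^*(C;\cE)$. We now describe this form from each of the two sides.

\smallskip
\emph{The side of $Y$.} Let $K'=D\times F\times[-1,1]\subset Y_b$ and $\cN=H^*(K';\cE)$. By the K\"unneth formula and the continuity of \v Cech cohomology,
\begin{equation}\label{eq:Y}
H^*(C;\cE)=\cN\otimes_BA,\qquad\beta_C=(\beta_{K'})_A.
\end{equation}

\emph{The side of $X$.} The map $G$ is uniformly approximated by maps $G_a\pi_a$, where $G_a\colon X_a\to S^k$ is transverse to $F\times\{\pm2\}$. Put
\[K_a=G_a^{-1}(F\times[-2,2]),\qquad K=\pi_a^{-1}K_a,\qquad\cM_a=H^*(K_a;\cE).\]
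For a sufficiently close approximation the following hold:
\begin{itemize}
\item $C\subset K\subset C_{[-3,3]}$;
\item the two parts of $\pi_a^{-1}\partial K_a$ lie in $C_{(-3,-1)}$ and $C_{(1,3)}$ respectively;
\item the short geodesic homotopy from $G$ to $G_a\pi_a$ keeps $K$ inside $F\times\R$.
\end{itemize}
This homotopy identifies the two pullbacks of $\cE$ to $K$, and shows that $G_a^*\iota=h^*u$. Therefore $H^*(K;\cE)=\cM_a\otimes_{A_a}A$. We may increase $a$ without changing $K$, by composing $G_a$ with a projection.

\smallskip
\emph{Comparison.} Consider the restriction
\[r\colon\cM_a\otimes_{A_a}A=H^*(K;\cE)\longrightarrow H^*(C;\cE)=\cN\otimes_BA.\]
It is $A$-linear. It is surjective, since the restriction from $C_{[-3,3]}$ to $C$ is an isomorphism which factors through it. Moreover,
\[r^*\beta_C=(\beta_{K_a})_A.\]
To see this, note that $K\setminus C_{(-1,1)}$ is the disjoint union of a positive and a negative closed part. The coboundary of the characteristic function of the positive part is a class in $H^1(K,K\setminus C_{(-1,1)})$. It restricts to the class $t$ of $C$ and to the class $t$ of $K$, and extension by zero is compatible with both restrictions.

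Since $\cM_a$ is finite-dimensional, $r(\cM_a)\subset\cN\otimes_BA_c$ for all large $c$. For such $c$, the map $r$ restricts to
\[r_c\colon\cM_c=\cM_a\otimes_{A_a}A_c\longrightarrow\cN\otimes_BA_c,\]
and $r=r_c\otimes_{A_c}A$. As $A$ is free over $A_c$, the map $r_c$ is surjective too. By \eqref{eq:Y} it pulls $(\beta_{K'})_{A_c}$ back to $\beta_{K_c}$. Lemma \ref{le:mult} now gives
\[\sign\int_{X_c}\beta_{K_c}=s(A_c/B)\,\sign\int_{Y_b}\beta_{K'}.\]
Evaluating both sides by Lemma \ref{le:cob} and cancelling $\gamma$, we obtain \eqref{eq:key}.

\smallskip
Choose one value of $a$ for which \eqref{eq:key} holds on a basis of $H^{\rm odd}(Y_b;\R)$. Dividing by the signatures in \eqref{eq:lambda}, we get a constant $\kappa_b$ such that $\lambda_Xh^*=\kappa_b\lambda_Y$ on $H^{\rm odd}(Y_b;\R)$.

Now $\lambda_X$ is nonzero and supported in odd degrees, and $h^*$ is onto. So for all large $b$ the left-hand side does not vanish identically. It follows that $\kappa_b$ is nonzero and independent of $b$ for large $b$. It also follows that $\lambda_Y$ is nonzero in some odd degree, so that $\dim N_0$ is odd. Both functionals then vanish in even degrees, and the theorem is proved.\qed

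\subsection{Proof of Corollary \ref{co:nov}}
Take $a$ so large that $\sign N_i\ne0$ for $i>a$, and regard $X_a$ and $Y_a$ as the initial factors. By Theorem \ref{th:inv} and the homotopy invariance of \v Cech cohomology,
\[\langle\varphi_a^*u\,L(X_a),[X_a]\rangle=\kappa\,\langle u\,L(Y_a),[Y_a]\rangle\qquad(u\in H^*(Y_a;\R)).\]
The top class gives $\kappa=1$. By Poincar\'e duality $\varphi_a^*L(Y_a)=L(X_a)$. Restricting to a factor we find $f_i^*L(N_i)=L(M_i)$ for $i\le a$. The Hirzebruch classes determine the rational Pontryagin classes.\qed

\section{NOVIKOV'S THEOREM FOR COUNTABLE PRODUCTS}\label{S:dich}

\subsection{Proof of Theorem \ref{th:dich}}
If only finitely many factors of $P$ have signature zero, apply Corollary \ref{co:nov}. Otherwise take the homotopy equivalence $f\colon T_1\to S^4\times S^5$ of Example \ref{ex}. It does not preserve the first rational Pontryagin class, yet $f\times1_P$ is homotopic to a homeomorphism by Theorem \ref{th:flex}.\qed

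\subsection{Proof of Theorem \ref{th:cp}}
Part i) follows from Corollary \ref{co:pow}.

Let $n$ be even and let $h\colon M^\infty\to N^\infty$ be a homeomorphism. Orient $M$ and $N$ to have signature $1$. The integral \v Cech cohomology ring of $M^\infty$ is $\Z[x_0,x_1,\dots]/(x_i^{n+1})$, and that of $N^\infty$ has similar generators $y_i$. A linear combination of the $x_i$ involving two different generators has nonzero $(n+1)$-st power. Hence $h^*y_0=\pm x_j$ for some $j$.

In Theorem \ref{th:inv} we have $\kappa=1$, since both functionals take the value $1$ on the unit. Evaluating on $y_0^{2k}$ gives
\[\langle x_j^{2k}L(M),[M]\rangle=\langle y_0^{2k}L(N),[N]\rangle\qquad\text{for all }k.\]
Thus the Hirzebruch classes of $M$ and $N$ agree. For $n\ge3$ infinitely many different rational Pontryagin classes occur among homotopy $\CP^n$'s \cite[Chapter 14C]{Wa}, and this proves ii).\qed

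\subsection{Proof of Theorem \ref{th:sharp}}
Necessity is Corollary \ref{co:nov}. Suppose that every $f_i$ preserves the rational Pontryagin classes. So then do all $\varphi_a$ and $\psi_a$, and by \eqref{eq:rat} the classes $x(\varphi_a)$ and $x(\psi_a)$ have finite order.

Collect the factors with $i\ge1$ into consecutive finite blocks of dimension at least $5$. By hypothesis, each block can be taken so long that its signature is divisible by the orders of the two classes belonging to the product of all preceding factors. After this regrouping $A_2$ holds, and also $x(f_0)\sigma^*(M_1)=0$.

By Lemma \ref{le:surg} i) there is a $\delta$-equivalence $v\colon W\to N_0\times M_1$ over $N_0$ with the normal invariant of $f_0\times1$. Then $\bar v(f_0\times1)\colon X_1\to W$ has trivial normal invariant. By Lemma \ref{le:surg} ii), with $B$ a point, it is homotopic to a homeomorphism $k$. The map $(1\times f_1)vk$ verifies $A_1$, and Proposition \ref{pr:main} applies.\qed

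\section{APPENDIX}

\subsection{A. Controlled surgery}
We use the following theorem, stated in \cite[Theorem 2.4]{BFMW} and proved in \cite[Theorem 1]{PQR} and \cite{Fe}. We need it only for a projection with simply connected fibre, which is $(\delta,1)$-connected for every $\delta$ in the terminology of those papers.

\begin{theorem}\label{th:cs}
Let $p\colon N=B\times E\to B$ be as in Lemma \ref{le:surg}, and let $n=\dim N$. For every sufficiently small $\varepsilon>0$ there are $0<\delta\le\varepsilon$ and an exact sequence
\[H_{n+1}(B;\bL)\longrightarrow\mathcal S_{\varepsilon,\delta}(N,p)\longrightarrow[N,\GT]\longrightarrow H_n(B;\bL).\]
Here $\mathcal S_{\varepsilon,\delta}(N,p)$ consists of the $\delta$-equivalences from manifolds to $N$. Two of them are identified when they differ by a homeomorphism up to $\varepsilon$-homotopy.
\end{theorem}

The first arrow is Wall realization. It assigns to a class the far end of a normal bordism which starts at the identity and has that class as its controlled obstruction. The controlled obstruction of a normal map to $N$, or to $N\times I$ relative to the boundary, is obtained from the duality isomorphisms
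\[[N,\GT]\cong H_n(N;\bL\langle1\rangle),\qquad[N\times I,\partial;\GT]\cong H_{n+1}(N;\bL\langle1\rangle)\]
by applying $p_*$ and the map $\bL\langle1\rangle\to\bL$ from the $1$-connective cover. These isomorphisms are cap products with the fundamental class $[N]_{\bL}$ in symmetric $L$-theory \cite[\S\S16--18]{Ra2}. That class is multiplicative under products, and its image in the homology of a point is $\sigma^*(N)$. Rationally, for a homotopy equivalence $u\colon M\to B$,
\begin{equation}\label{eq:rat}
8\,x(u)=u_*\big(L(M)\cap[M]\big)-L(B)\cap[B].
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:surg}]
i) If $\eta$ is the normal invariant of $u$, then that of $u\times1_E$ is $p^*\eta$. Its obstruction is
\[p_*\big(p^*\eta\cap([B]_{\bL}\times[E]_{\bL})\big)=x(u)\,\sigma^*(E)=0.\]
The assertion follows from exactness at $[N,\GT]$, since $\varepsilon$ may be taken arbitrarily small.

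ii) The projection $p$ has a section, so $p_*$ is onto. Since $\dim B<n$, the Atiyah--Hirzebruch spectral sequence shows that $H_{n+1}(B;\bL\langle1\rangle)\to H_{n+1}(B;\bL)$ is onto as well. Every class in $H_{n+1}(B;\bL)$ is therefore the obstruction of a normal bordism from the identity to a homeomorphism. Thus the first arrow in Theorem \ref{th:cs} is trivial, and the assertion follows from exactness at the structure set. When $B$ is a point this is the ordinary simply connected surgery sequence \cite{KS,Wa}.
\end{proof}

\subsection{B. Twisted signatures}
We recall the construction of Gromov \cite{Gr} used in subsection \ref{s:cob}. Let $\cE$ be a local system with a flat nondegenerate symmetric or antisymmetric form on a closed oriented manifold $Q$. Then $\sign(Q;\cE)$ denotes the signature of the intersection form on $H^*(Q;\cE)$.

There are a closed oriented surface $\Sigma$ and a flat symplectic system $\cE_0$ on it with $\sign(\Sigma;\cE_0)\ne0$ \cite{Me}. Put $F=\Sigma^m$, and let $\cE$ be the external tensor product of $m$ copies of $\cE_0$. Then
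\[\gamma=\sign(F;\cE)=\pm\sign(\Sigma;\cE_0)^m\ne0.\]
Since $\Sigma\times\R$ embeds in $\R^3$, induction on $m$ gives an open embedding of $F\times\R$ in $\R^{2m+1}$.

To verify \eqref{eq:tw} for topological manifolds, observe that both sides are invariants of oriented bordism over $F$. By \cite{KS}, this bordism is rationally generated by products $F'\times D$, where $D$ is smooth and $F'\subset F$ is a product of points, circles and copies of $\Sigma$. If one of the factors of $F'$ is a point or a circle, its intersection form has a graded Lagrangian subspace, and both sides vanish. If $F'=F$, both sides equal $\gamma\sign D$.

\end{document}
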